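# Non-parabolicity of the conventional multifractal spectrum at the spin quantum Hall transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the spin quantum Hall (SQH) transition, the exponents of generalized multifractality are known to violate parabolicity. For the conventional spectrum $x_q$, which governs moments of the local density of states (LDOS), the evidence has been only numerical, and all exactly known values lie on the parabola $q(3-q)/8$. We show analytically that $x_q$ is not parabolic. For the standard SU(2) network model, we prove that the LDOS moment of order $2n+3$ is at least a constant times the inverse square of the probability that $2n$ percolation hull lines cross the sample. The known hull exponents then give $x_{2n+3}\le-(4n^2-1)/6$. The spectrum lies strictly below the parabola for all $q>12$ and $q<-9$, and it falls at least as fast as $-q^2/6$ at large $|q|$. The proof uses neither the sigma model nor conformal invariance of the quantum problem.

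## 1. Introduction

At an Anderson transition, the moments of the LDOS $\nu$ scale with the system size $L$ as $\langle\nu^q\rangle\sim L^{-x_q}$ [1]. The shape of $x_q$ constrains the critical theory. Conformal invariance, combined with Abelian fusion of the operators that represent $\nu^q$, forces $x_q$ to be quadratic in $q$ [2–4]. The same assumptions give a quadratic law for the larger family $x_\lambda$, $\lambda=(q_1,q_2,\dots)$, of generalized multifractality [3].

The SQH transition in symmetry class C [5] is well suited to testing these laws, since some of its observables map to classical percolation [6,7]. The mapping gives $x_1=x_2=1/4$ and $x_3=0$ [6,8]. Together with $x_0=0$, these values leave a single candidate parabola,

$$x_q^{\rm para}=q(3-q)/8 .\tag{1}$$

Karcher, Charles, Gruzberg and Mirlin [3] found numerically that the subleading exponents $x_\lambda$ depart strongly from generalized parabolicity. Karcher, Gruzberg and Mirlin [9] confirmed this analytically by identifying $x_{(1^n)}$ with the percolation hull exponent

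$$h_n=(4n^2-1)/12,\qquad n\ge1 .\tag{2}$$

Surface exponents were studied in Ref. [10]. None of these results decides whether the conventional spectrum obeys Eq. (1). The evidence against Eq. (1) consists of small deviations seen in simulations [8,11].

Such evidence has recently been challenged. Mu, Saberi and Zirnbauer [12] attribute the analogous deviations at the integer quantum Hall transition to a dressing of correlation functions and to corrections of order $1/\ln L$. They expect the dressing to affect class C too, and generalized observables most of all. An analytical statement about the ordinary moments is therefore needed.

This paper provides one. We obtain the following results.

(i) We prove a local estimate for the network model. A wave injected at one link avoids the $n$ best-transmitting channels of its surroundings with at least the probability suggested by counting parameters.

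(ii) Combining this estimate with the percolation mapping, we bound the LDOS moments from below at finite $L$. With the exponents (2), this gives

$$x_{2n+3}=x_{-2n}\le-\frac{4n^2-1}{6}.\tag{3}$$

In particular, $x_{13}\le-33/2$, whereas Eq. (1) requires $-65/4$.

(iii) We show that the tail of the LDOS distribution is heavier than the log-normal tail implied by Eq. (1).

(iv) Assuming the usual Weyl symmetry of the sigma model, we extend non-parabolicity to the surface spectrum and to each family $x_{(q,\dots,q)}$.

Section 2 defines the model and states the main inequality. Section 3 relates transmission eigenvalues to percolation, and Sec. 4 proves the local estimate. Section 5 combines the two. Section 6 contains the extensions (iv), and Sec. 7 discusses scope and open problems. A construction needed in Sec. 4 is given in the Appendix.

## 2. General framework

### 2.1. Network model

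The nodes of the network are the sites of $\mathbb Z^2$. At even nodes the horizontal links are incoming and the vertical links outgoing; at odd nodes the roles are reversed.

We write a spinor as a quaternion $\psi\in\mathbb H$, with $|\psi|^2=|\psi_\uparrow|^2+|\psi_\downarrow|^2$. Between the tail and the head of a link $e$, the amplitude is multiplied from the left by a unit quaternion $u_e$. The $u_e$ are independent and Haar distributed on SU(2). At criticality, every node acts by

$$\psi_{\rm out}=B\,\psi_{\rm in},\qquad B=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}.\tag{4}$$

These equations commute with right multiplication by quaternions, and subspaces below are quaternionic in this sense. For a quaternion matrix $A$, ${\rm Det}\,A$ is the determinant of its complex form of doubled size.

The sample is an $L\times L$ square of nodes, and the links crossing its boundary are leads. Let $\psi_a$ be the scattering state with unit amplitude in the incoming lead $a$. The LDOS at a central link $e_0$ is

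$$\nu=\sum_a|\psi_a(e_0)|^2 .$$

Since no entry of $B$ vanishes, a solution that vanishes on two links of a node vanishes on all four. We call this the *two-zero rule*. Applied successively from the corners, it shows that a solution vanishing on all leads is zero. Hence the scattering problem has a unique solution, also after $e_0$ is cut or a central square is removed. For the same reason, every wave injected there has a nonzero probability to reach the leads.

### 2.2. LDOS and escape probability

Cut $e_0$ and inject unit amplitude at its head. Let $R$ be the amplitude returning to its tail, so that $\Gamma=1-|R|^2>0$ is the probability of escape into the leads. Restoring the link and using unitarity, we get

$$\nu=\frac{\Gamma}{|1-Ru|^2},\tag{5}$$

where $u=u_{e_0}$ is independent of $R$. Relations of this kind between the LDOS and one-channel scattering are well known [13,14]. All moments of $\nu$ are finite at finite $L$, because $\nu$ is a positive continuous function on a compact space.

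As a function of $u\in S^3$, Eq. (5) is the conformal factor of a Möbius map of $S^3$. The Jacobian of this map is $\nu^3$. The inverse map has conformal factor $1/\nu$, which is again of the form (5) with the same $|R|$. A change of variables therefore yields the symmetry of Ref. [15] at finite $L$:

$$\langle\nu^q\rangle=\langle\nu^{3-q}\rangle .\tag{6}$$

Moreover, $|x|^{-2}$ is harmonic in $\mathbb R^4\setminus\{0\}$, so the average of $|1-Ru|^{-2}$ over $u$ equals one. With Jensen's inequality, this gives

$$\langle\nu\rangle=\langle\Gamma\rangle,\qquad \langle\nu^{-s}\rangle\ge\langle\Gamma^{-s}\rangle\quad(s\ge0).\tag{7}$$

### 2.3. Percolation and the main inequality

At each node, pair the incoming and outgoing links in one of the two possible ways, independently and with probability $1/2$. The resulting paths are the hulls of critical bond percolation.

Let $D$ be the $k\times k$ square of nodes around $e_0$, with $k$ even and fixed. Let $\mathcal N$ be the number of hulls that leave $D$ and reach the leads without returning to $D$. Define

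$$p_n={\rm Prob}(\mathcal N\ge n).$$

As many hulls cross inwards as outwards, so $p_n$ is the probability of at least $2n$ crossing lines.

**Main inequality.** *Let $s=2n+2\theta$, with integer $n\ge0$ and $0\le\theta<1$. There are $k$ and $c>0$, independent of $L$, such that every sample containing $D$ in its interior satisfies*

$$\langle\nu^{3+s}\rangle=\langle\nu^{-s}\rangle\ \ge\ c\;p_n^{-2(1-\theta)}\,p_{n+1}^{-2\theta}.\tag{8}$$

The proof of Eq. (8) involves no assumptions. To turn it into a statement about exponents, we use one external input. For fixed, sufficiently large $k$,

$$p_n=L^{-h_n+o(1)},\tag{9}$$

with $h_0=0$ and $h_n$ given by Eq. (2). The exponent $h_1$ also governs the probability that the hull through $e_0$ reaches the leads.

These are the Saleur–Duplantier exponents [16], on which the exact results of Refs. [6,8,9] also rest. They were proved for triangular-lattice percolation in Ref. [17]. Convergence of the square-lattice hulls to the same scaling limit has recently been announced [18].

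To avoid assuming that a limit exists, we define

$$x_q=\limsup_{L\to\infty}\left[-\frac{\ln\langle\nu^q\rangle}{\ln L}\right].$$

## 3. Transmission eigenvalues and percolation

The square $D$ has $m=2k$ outgoing and $m$ incoming boundary links, whose variables $u_e$ we count as part of $D$. The rest of the sample will be called the *exterior*.

A wave $b\in\mathbb H^m$ leaving $D$ returns as $a=rb$ and is transmitted to the leads as $tb$. Let $T_1\ge\dots\ge T_m>0$ be the eigenvalues of $t^\dagger t=1-r^\dagger r$. In this section we prove

$$\langle T_1\cdots T_n\rangle\le\binom mn\,p_n .\tag{10}$$

This is a scattering counterpart of the result $x_{(1^n)}=h_n$ of Ref. [9]. For $n=1$ it follows from the known mapping of the conductance [6,7]. The derivation uses the supersymmetry method of Ref. [6].

### 3.1. Minors of the scattering matrix

Let $S$ be the scattering matrix of the exterior, or of the sample with $e_0$ cut. Let $X$ be a set of $n$ inputs and $Y$ a set of $n$ outputs. We first show that

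$$\langle{\rm Det}\,S_{YX}\rangle={\rm Prob}(\text{the hulls starting in }X\text{ end in }Y).\tag{11}$$

Join all outputs to inputs by new Haar-distributed links, with $Y$ joined to $X$. Let $U$ be the one-step evolution operator of the resulting closed network. Introduce link weights $Z={\rm diag}(z_e)$ and $Z'={\rm diag}(z'_e)$ as follows:

- on old links, $z_e=z_e'=\eta<1$;
- on the links from $Y$ to $X$, $z_e=z$ and $z'_e=0$;
- on the other new links, $z_e=z_e'=0$.

By the Schur complement formula, the coefficient of $z^{2n}$ in ${\rm Det}(1-ZU)/{\rm Det}(1-Z'U)$ is ${\rm Det}\,S_{YX}(\eta)$. Here $S(\eta)$ is the scattering matrix with damping $\eta$.

This ratio of determinants is a supertrace over a Fock space with fermions $f_{\uparrow,\downarrow}$ and bosons $b_{\uparrow,\downarrow}$ on each link. The Haar average projects every link onto its three singlets,

$$1,\qquad F=f_\uparrow^\dagger f_\downarrow^\dagger,\qquad\Theta=f_\uparrow^\dagger b_\downarrow^\dagger-f_\downarrow^\dagger b_\uparrow^\dagger .$$

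They carry the weights $1$, $z_e^2$ and $z_ez_e'$, and $\Theta$ is odd.

Let $A,A'\in\{F,\Theta\}$. Substituting a combination $\alpha\phi_1+\beta\phi_2$ of the creation operators of two links turns $A$ into $\alpha^2A_1+\beta^2A_2+\alpha\beta A_{12}$, where $A_{12}$ creates one particle on each link. The product $AA'$ vanishes identically. Its $\alpha^2\beta^2$ coefficient gives

$$A_{12}A'_{12}=-A_1A_2'-A_2A_1' .$$

The projection removes terms with an odd number of particles on a link. A projected node therefore acts as

$$A_{1,2}\mapsto\tfrac12(A_1+A_2),$$

$$A_1A_2'\mapsto\tfrac14(A_1A_2'+A_2A_1'-A_{12}A'_{12})=\tfrac12(A_1A_2'+A_2A_1').$$

This is the average over the two pairings of the links. For each set of pairings, the supertrace factorizes over the closed loops $\gamma$:

$$\left\langle\frac{{\rm Det}(1-ZU)}{{\rm Det}(1-Z'U)}\right\rangle=\Big\langle\prod_\gamma\big(1+z_\gamma^2-z_\gamma z_\gamma'\big)\Big\rangle_{\rm perc},\tag{12}$$

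where $z_\gamma$ and $z'_\gamma$ are the products of the weights along $\gamma$.

A loop made of old links has weight one. Any other loop has weight $1+z_\gamma^2$. A term $z^{2n}$ thus occurs exactly when all hulls from $X$ end in $Y$. Letting $\eta\to1$ proves Eq. (11).

In particular, take $X=\{e_0\}$ and sum over the leads. Then $\langle\Gamma\rangle$ equals the probability that the hull through $e_0$ escapes. Equations (6) and (7) reproduce $x_1=x_2=1/4$ and $x_3=0$.

### 3.2. Products of transmission eigenvalues

Let $E_n$ be the $n$-th elementary symmetric polynomial. We have

$$E_n(T_1,\dots,T_m)=\sum_{|X|=|Y|=n}{\rm Det}\,t_{YX}.\tag{13}$$

Indeed, the right-hand side is the matrix element of the second-quantized $t$ between the input and output states $(\sum_eF_e)^n|0\rangle/n!$. These states are invariant under quaternion-unitary changes of basis. We may therefore take $t$ diagonal, in which case Eq. (13) is evident.

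Equations (11) and (13) give $\langle E_n\rangle=\big\langle\binom{\mathcal N}{n}\big\rangle_{\rm perc}$. Since $T_1\cdots T_n\le E_n$ and $\mathcal N\le m$, Eq. (10) follows.

## 4. Local suppression of the escape probability

Let $v_j$ be orthonormal eigenvectors of $t^\dagger t$, and let $b$ be the wave that leaves $D$ when unit amplitude is injected at $e_0$. Then

$$\Gamma=\sum_jT_j\,|v_j^\dagger b|^2 .\tag{14}$$

Each overlap $v_j^\dagger b$ has four real components. Reducing the $j$-th term to $\epsilon$ should therefore cost a probability of order $(\epsilon/T_j)^2$. This requires proof, because $b$ depends on the exterior through multiple reflections, and the fixed nodes restrict which waves $D$ can emit.

**Local estimate.** *For each $n\ge 0$ and each sufficiently large even $k$, there are constants $c,C>0$ such that, for every $L$, every exterior and every $\epsilon\ge T_{n+1}$,*

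$${\rm Prob}_D(\Gamma\le C\epsilon)\ \ge\ c\prod_{j=1}^n\min\{1,\epsilon/T_j\}^2 .\tag{15}$$

Here ${\rm Prob}_D$ refers to the variables $\omega=(u_e)$ on the links of $D$ other than $e_0$.

In Secs. 4.1–4.3 we study a limiting situation. We fix an arbitrary contraction $r$ that is isometric on a subspace $V\subset\mathbb H^m$ of codimension $n$. Section 4.4 deduces Eq. (15) by compactness.

### 4.1. Solutions with prescribed intensities

Let $I_W,I_E,I_N,I_S$ be the intensities $|\psi|^2$ on the four links of a node. By Eq. (4), the difference of the outgoing intensities is $2\,{\rm Re}\,\psi_1\bar\psi_2$, where $\psi_{1,2}$ are the incoming amplitudes. Hence four nonnegative numbers arise as intensities if and only if

$$I_W+I_E=I_N+I_S,\qquad |I_N-I_S|\le2\sqrt{I_WI_E}.\tag{16}$$

Given the equality, the inequality is symmetric between the horizontal and vertical pairs. We call a node *strict* if the inequality is strict. This means that $\psi_1$ and $\psi_2$ are linearly independent over $\mathbb R$, and then all four amplitudes are nonzero.

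A *flow* is an assignment of intensities that obeys Eq. (16) at all nodes of $D$. Every flow comes from a solution for some $\omega$. To see this, choose amplitudes separately at each node. The two ends of any link then have equal moduli, so a suitable $u_e$ matches them.

The Appendix constructs a vector $b\in V$ and a flow with boundary intensities $|b_i|^2$ and $|(rb)_i|^2$. This flow is strict on a set $\mathcal C$ of nodes consisting of a full row, a full column, and a large central block that meets both and surrounds $e_0$.

We thus obtain $\omega$ and a solution $\psi$ that emits $b$ and receives $rb$. After a right multiplication, which preserves $V$, its amplitude at the head of $e_0$ is one.

We will use the following property twice.

**Rigidity.** *Let $\chi$ obey the node equations in $D$ and the equations of the internal links other than $e_0$. Suppose that $\chi$ vanishes at the tail of $e_0$, and that $\chi$ is a right multiple of $\psi$ at each node of $\mathcal C$ other than the ends of $e_0$. Then $\chi=0$.*

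Those nodes form a connected set on which $\psi\neq0$, so $\chi=\psi\mu$ there with a single quaternion $\mu$. This relation holds on three links at each end of $e_0$, and hence on the fourth. At the tail it gives $\mu=0$. Thus $\chi$ vanishes on $\mathcal C$, and the two-zero rule extends this from the row and the column to all of $D$.

### 4.2. Removal of bound states

Collect into a vector the head amplitudes on all links of $D$ except $e_0$. The scattering problem reads

$$(1-U)\psi=u\,\sigma,\qquad U=uM .\tag{17}$$

Here $u={\rm diag}(u_e)$, and $\sigma$ describes the source. The contraction $M$ consists of the node matrices and $r$, with the row and column of $e_0$ deleted.

Among all realizations of our flow with the given source and boundary amplitudes, choose one that minimizes $\dim\ker(1-U)$. We claim that this kernel is zero.

Take a strict node that is not an end of $e_0$. Multiply its four amplitudes on the right by a unit quaternion $g$, and readjust the four adjacent $u_e$. This gives another realization. Up to a similarity transformation of $U$, it replaces $B$ at this node by

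$$B'=\Delta_{\rm out}^{-1}B\,\Delta_{\rm in},\qquad\Delta={\rm diag}(\psi_i\,g\,\psi_i^{-1}).$$

We have $B'\psi_{\rm in}=B\psi_{\rm in}$. The equality $B'=B$ would require $g$ to commute with $\psi_1^{-1}\psi_2$, which is not real. For suitable $g$, the new evolution operator is therefore similar to

$$U'=U\,[1+v(\zeta-1)v^\dagger],$$

where $\zeta\ne1$ is a unit quaternion and $v$ is a unit vector at this node, orthogonal to $\psi_{\rm in}$.

Suppose that $U\chi=\chi$ and $v^\dagger\chi\ne0$. Since $U$ is a contraction, also $\chi^\dagger U=\chi^\dagger$. Any solution of $U'\chi'=\chi'$ then obeys

$$(\chi^\dagger v)(\zeta-1)(v^\dagger\chi')=0 .$$

It follows that $v^\dagger\chi'=0$ and $U\chi'=\chi'$. So $\ker(1-U')$ is a proper subspace of $\ker(1-U)$, contrary to minimality.

Every $\chi\in\ker(1-U)$ is therefore a right multiple of $\psi$ at each such node. It also vanishes at the tail of $e_0$, because $|U\chi|=|\chi|$ allows no loss there. Rigidity gives $\chi=0$.

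Consequently, $b$ is a smooth function of $(\omega,r)$ near the chosen point.

### 4.3. Variation of the emitted wave

We next show that the derivative of $b$ with respect to $\omega$ is onto $\mathbb H^m$.

Under $\delta u_e=\xi_eu_e$, with imaginary quaternions $\xi_e$, Eq. (17) gives $(1-U)\,\delta\psi=\xi\psi$. Suppose that $\beta\in\mathbb H^m$ satisfies ${\rm Re}\,\beta^\dagger\delta b=0$ for all variations. Extend $\beta$ by zero to the other links, and put $\chi=(1-U^\dagger)^{-1}\beta$. Then

$${\rm Re}\,(\bar\chi_e\,\xi_e\,\psi_e)=0\quad\text{for all imaginary }\xi_e .$$

Thus $\chi_e=\varphi_e\psi_e$ with real $\varphi_e$ wherever $\psi_e\ne0$.

Assign to $\chi$ the tail amplitudes $u_e^{-1}\chi_e$, and zero at the tail of $e_0$. At the nodes of $D$, the equation $(1-U^\dagger)\chi=\beta$ becomes $\chi_{\rm in}=B^\dagger\chi_{\rm out}$. We use the same relation to define $\chi$ at the head of $e_0$. Hence $\chi$ obeys Eq. (4).

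At a strict node other than the ends of $e_0$, with outgoing links 3 and 4, this means

$$\varphi_3(\psi_2+\psi_1)=\varphi_2\psi_2+\varphi_1\psi_1,\qquad \varphi_4(\psi_2-\psi_1)=\varphi_2\psi_2-\varphi_1\psi_1 .$$

Linear independence of $\psi_1$ and $\psi_2$ forces all four $\varphi_i$ to be equal. Rigidity gives $\chi=0$, and so $\beta=0$.

Denote the emitted wave at the chosen point by $b_*\in V$. By the implicit function theorem, there are $\delta,c>0$ such that

$${\rm Prob}_D(b\in A)\ge c\ {\rm vol}\,A\quad\text{for all measurable }A\subset\{|b-b_*|\le2\delta\}.\tag{18}$$

The same constants work for all reflection matrices close enough to $r$.

### 4.4. Uniformity in the exterior

The pairs $(r,V)$ considered above form a compact set $\mathcal K$. Each pair has a neighborhood in which Eq. (18) holds and in which the subspace contains a point within distance $\delta$ of $b_*$. Finitely many such neighborhoods cover $\mathcal K$.

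On the compact space of all contractions $r$ and all subspaces $V$ of codimension $n$, consider the continuous function

$$\max_{b\in V,\ |b|=1}\big(1-|rb|^2\big).$$

It vanishes exactly on $\mathcal K$. Hence there is $\epsilon_0>0$ such that any pair where it is at most $\epsilon_0$ lies in one of our neighborhoods. For an actual exterior with $V={\rm span}(v_{n+1},\dots,v_m)$, the function equals $T_{n+1}$.

Let $T_{n+1}\le\epsilon\le\epsilon_0$. Choose $b_V\in V$ with $|b_V-b_*|\le\delta$, and consider the set

$$A=\Big\{b_V+\sum_{j=1}^mv_j\beta_j:\ |\beta_j|^2\le\frac{\delta^2}{m}\min\{1,\epsilon/T_j\}\Big\}.$$

Its volume is a constant times the product in Eq. (15). On $A$, Eq. (14) gives $\Gamma\le\delta^2\epsilon+T_{n+1}|b|^2\le C\epsilon$. So Eq. (18) implies Eq. (15).

For $\epsilon>\epsilon_0$, Eq. (15) is trivial once $C\ge1/\epsilon_0$, since $\Gamma\le1$. This completes the proof of the local estimate.

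## 5. Bounds on the multifractal spectrum

### 5.1. Moments of the LDOS

Write $\Pi_n=T_1\cdots T_n$ and $s=2n+2\theta$. Taking $\epsilon=T_{n+1}$ in Eq. (15), we find for every exterior

$$\langle\Gamma^{-s}\rangle_D\ \ge\ c\,(CT_{n+1})^{-s}\,\frac{T_{n+1}^{2n}}{\Pi_n^2}\ =\ c'\,\Pi_n^{-2(1-\theta)}\,\Pi_{n+1}^{-2\theta}.$$

The right-hand side is convex and non-increasing in $(\Pi_n,\Pi_{n+1})$. We average over the exterior and apply Jensen's inequality and Eq. (10). Together with Eqs. (6) and (7), this proves the main inequality (8).

Inserting Eq. (9), we obtain

$$x_{3+s}=x_{-s}\ \le\ -2\big[(1-\theta)h_n+\theta h_{n+1}\big]\ \le\ -\frac{s^2-1}{6}.\tag{19}$$

The last step uses convexity of $(4n^2-1)/12$. The case $\theta=0$ is Eq. (3). Table 1 compares the first bound in Eq. (19) with the parabola.

| $q$ | 11 | 12 | 13 | 15 | 23 |
|---|---|---|---|---|---|
| upper bound on $x_q$ | $-21/2$ | $-27/2$ | $-33/2$ | $-143/6$ | $-133/2$ |
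| $x_q^{\rm para}$ | $-11$ | $-27/2$ | $-65/4$ | $-45/2$ | $-115/2$ |

*Table 1. The bound (19) and the parabola (1).*

At $q=3+s$, the parabola equals $-s(s+3)/8$. For $8\le s\le10$, it exceeds the first bound by $(s-9)(12-s)/8$, which is positive for $s>9$. For $s\ge10$, it exceeds the second bound by $(s^2-9s-4)/24>0$. Therefore

$$x_q<x_q^{\rm para}\quad\text{for all }q>12\text{ and }q<-9,\qquad\limsup_{|q|\to\infty}\frac{x_q}{q^2}\le-\frac16 .\tag{20}$$

The exact values at $q=0,1,2,3$ admit no other parabola. Hence **no quadratic function describes $x_q$, even on the positive integers.** Logarithmic corrections cannot change this conclusion, because the constant in Eq. (8) does not depend on $L$.

### 5.2. Tail of the LDOS distribution

The violation is produced by values of $\nu$ that are powers of $L$ and occur with power-law probability. For $\alpha>0$, we claim

$${\rm Prob}(\nu\le L^{-\alpha})\ge L^{-\mathcal I(\alpha)-o(1)},\qquad\mathcal I(\alpha)=2\max_{n\ge0}(n\alpha-h_n)\le\frac32\alpha^2+\frac16 .\tag{21}$$

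Fix $0<\delta<1$ and choose $N$ with $h_N>N\alpha+1$. By Eqs. (9), (10) and Markov's inequality, with probability tending to one, $\Pi_n\le L^{-h_n+\delta}$ for all $n\le N$. For such an exterior and large $L$,

$$T_{N+1}\le\Pi_N^{1/N}\le\epsilon\equiv L^{-\alpha}/C .$$

Apply Eq. (15) with $N$ in place of $n$. If exactly $n$ eigenvalues exceed $\epsilon$, its right-hand side is $c\,\epsilon^{2n}/\Pi_n^2$. This is at least a constant times $L^{-\mathcal I(\alpha)-2\delta}$.

Finally, Eq. (5) gives $\nu\le\Gamma$ whenever ${\rm Re}\,(Ru)\le0$, which has conditional probability at least $1/2$. Since $\delta$ is arbitrary, Eq. (21) follows.

For comparison, Eq. (1) and Markov's inequality would bound the same probability from above by $L^{-2(\alpha-3/8)^2+o(1)}$ for $\alpha>3/8$. This contradicts Eq. (21) for every $\alpha>23/8$.

## 6. Generalized and surface multifractality

Equation (3) has a short field-theoretical explanation, which also leads to further bounds. Unlike the preceding sections, this one assumes the standard sigma-model description [3,9,19]:

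- The exponents $x_\lambda$ exist and do not depend on the microscopic realization of the operators.
- The exponent $x_{(q^n)}$, with $n$ equal entries $q$, governs the $q$-th moment of a positive observable. It is therefore concave in $q$, and $x_{(1^n)}=h_n$.
- By Weyl symmetry, $x_\lambda$ depends only on the unordered collection of the numbers $|q_j-\rho_j|$, where $\rho_j=2j-\frac12$.

Pad $\lambda=((-2n)^N)$ with $n$ zeros. Its collection consists of $\rho_{n+1},\dots,\rho_{n+N}$ and $\rho_{N+1},\dots,\rho_{N+n}$, which is symmetric under $n\leftrightarrow N$. Concavity gives $x_{(q^n)}\le qh_n$ for $q\le0$. Hence

$$x_{((-2n)^N)}=x_{((-2N)^n)}\le-2N\,h_n .\tag{22}$$

For $N=1$ this is Eq. (3).

The family $x_{(q^N)}$ is symmetric under $q\to2N+1-q$. It vanishes at $q=0$ and equals $h_N$ at $q=1$. If it were parabolic, it would be $h_N\,q(2N+1-q)/(2N)$. At $q=-2n$, this violates Eq. (22) as soon as

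$$2n^2-(4N^2-1)(2N+1)\,n-2N^2>0,$$

which holds for all large $n$. Thus none of the families $x_{(q^N)}$ is parabolic, even if each is allowed its own prefactor. For $N=2$, this was expected in Ref. [3].

At a reflecting edge the same Weyl symmetry holds [10], and the hull exponents become $n(2n-1)/3$ [17]. The only candidate parabola is $q(3-q)/6$. The analogue of Eq. (3) is

$$x^{\rm surf}_{2n+3}\le-\tfrac23\,n(2n-1).\tag{23}$$

Already $x_9^{\rm surf}\le-10$, while the parabola gives $-9$.

## 7. Summary and outlook

We have established the following.

1. The LDOS moments of the critical SU(2) network obey the finite-size inequality (8).
2. With the percolation exponents (9), the conventional SQH spectrum is not parabolic, Eq. (20). The LDOS tail is heavier than the corresponding log-normal tail, Eq. (21).
3. Within the sigma-model description, the surface spectrum and every family $x_{(q^N)}$ are non-parabolic as well.

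By the arguments of Refs. [2–4], conformal invariance and Abelian fusion, in the form assumed there, cannot both hold even for integer powers of the LDOS. The earlier analytical obstruction [9] required generalized observables. Our result does not exclude a conformal description with modified fusion or dressed correlators, of the kind proposed in Ref. [12]. Any such description of class C must, however, produce non-parabolic exponents for the LDOS itself. We make no claim about the integer quantum Hall transition.

Three questions remain open.

1. Our bounds exclude the parabola only for $q>12$ and $q<-9$. If $x_q$ is real analytic, it cannot be parabolic on any interval, but we have not proved analyticity.
2. We have no lower bound on $x_q$ at large $|q|$. A quadratic one would show that $x_q$ is not a polynomial of any degree.
3. We treated the LDOS of an open sample. High moments of normalized eigenfunctions in a closed sample are affected by termination of the spectrum [1], and Eq. (20) does not apply to them.

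## Appendix A. Construction of the flow

We construct the vector $b\in V$ and the flow used in Sec. 4.1. Throughout, $k$ is even and large for the given $n$.

### A.1. Boundary intensities

Put $w=\lfloor\sqrt k\rfloor$. A *corner segment* consists of the first $w$ boundary links on a side, counted from a corner. There are eight corner segments.

Let $b$ be a standard Gaussian vector in $V$. Then $rb$ is a standard Gaussian vector in $rV$. Each of the $4k$ boundary intensities is distributed as $\mu_e\chi_4^2/4$, where $\chi^2_4$ is a chi-squared variable and

$$0\le\mu_e\le1,\qquad\sum_e(1-\mu_e)=2n .$$

At most $2n$ of the $\mu_e$ vanish, and at most $4n$ are below $1/2$.

As $k\to\infty$, a union bound shows that all intensities are below $k^{1/4}$ with probability tending to one. The expected fraction of links in a corner segment with intensity below $k^{-1/8}$ tends to zero. By Markov's inequality, with probability tending to one, each corner segment carries a total intensity of at least $wk^{-1/8}/2\ge2k^{1/4}$. These estimates are uniform in $(r,V)$.

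After rescaling, we therefore find $b\in V$ with the following properties.

(a) All boundary intensities are at most one, and at most $2n$ of them vanish.

(b) Every corner segment carries a total intensity of at least two.

(c) The total incoming and outgoing intensities are equal.

### A.2. Heights

Label the plaquettes touching $D$ by $(i,j)$, $0\le i,j\le k$. We write the intensity of each link as the sum of real *heights* $d$ on the two adjacent plaquettes. The equality in Eq. (16) is then automatic.

Incoming and outgoing links alternate along the boundary. By (a) and (c), the boundary intensities can thus be represented by heights with $|d|\le4k$ on the outer ring of plaquettes.

At a node, let $d$ and $d_0$ be diagonally opposite heights, and let $d_1,d_2$ be the other two. Suppose that $d_0+d_1\ge0$ and $d_0+d_2\ge0$. Solving Eq. (4) for the remaining two amplitudes shows that Eq. (16) is equivalent to

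$$|d-(3d_0+d_1+d_2)|\le2\sqrt{2(d_0+d_1)(d_0+d_2)} .\tag{A.1}$$

### A.3. Outer rings

We first treat the rings of nodes $\ell=1,\dots,\ell_*$, moving inwards, where

$$\ell_*=w+1+\lceil\log_2 (4k^2)\rceil=O(\sqrt k).$$

Put $\sigma_\ell=3\cdot6^{\ell-1}$. Along a side of ring $\ell$, number the nodes $i=1,2,\dots$ from a corner towards the middle. Let $I_i$ be the known intensity of the link attached to node $i$ from outside, and assume inductively that $I_i\le\sigma_\ell/3$. Let $J_0$ be the intensity of the other outside link of the corner node.

To the link between nodes $i$ and $i+1$, assign the intensity

$$J_i=\min\{\sigma_\ell,\ J_{i-1}+2I_i\}.\tag{A.2}$$

The cap is inactive at a corner, and there the prescriptions for the two sides are consistent with current conservation. We have $J_i\ge J_{i-1}$ and $2I_i\le J_i\le J_{i-1}+2I_i$. Hence

$$0\le J_{i-1}+J_i-2I_i\le2J_{i-1}\le2\sqrt{J_{i-1}J_i},$$

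which is the inequality in Eq. (16). The next ring receives the intensities

$$I_i'=J_i+J_{i+1}-I_{i+1},\qquad\max\{2I_1,\dots,2I_i,\,I_{i+1}\}\le I_i'\le2\sigma_\ell=\sigma_{\ell+1}/3 .\tag{A.3}$$

This preserves the inductive assumption. We need three further facts.

*The two halves of a side match.* By (b), $J_i=\sigma_1$ on the first ring for $i\ge w$. Wherever $J_i=\sigma_\ell$, we have $I_i'\ge\sigma_\ell$, and three such links saturate the cap on the next ring. Thus $J_i=\sigma_\ell$ for $i\ge w+2\ell$, well before the middle of the side.

*The intensities grow.* By (b), each corner segment contains a link with intensity at least $1/k$. By Eq. (A.3), this lower bound spreads to all later links and moves one step towards the corner on each ring. So all $I_i\ge1/k$ on ring $w+1$. After that, the minimum at least doubles on each ring. On ring $\ell_*$, all $I_i\ge4k$, and consequently $\sigma\equiv\sigma_{\ell_*}\ge12k$.

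*The heights become nonnegative.* Let $d^{\rm out}_i$ be the height just outside the link $J_i$, and let $d_0^{\rm out}$ be the outer corner height. Then $I_i=d^{\rm out}_{i-1}+d^{\rm out}_i$. The height just inside $J_i$ is

$$J_i-d_i^{\rm out}=d^{\rm out}_{i-1}+J_i-I_i\ \ge\ d^{\rm out}_{i-1}+I_i .$$

By induction, all heights are at least $-4k$, and those just inside ring $\ell$ are at most $\sigma_\ell+4k$.

It follows that the heights just inside ring $\ell_*$ lie in $[0,K]$, where $K=2\sigma$. Where the cap is saturated, they are at least $\sigma-(\sigma/6+4k)\ge K/4$.

### A.4. Interior

In the quadrant $i,j\le k/2$, define the remaining heights recursively by

$$d(i,j)=\min\{K,\ 3d(i-1,j-1)+d(i,j-1)+d(i-1,j)\}.\tag{A.4}$$

Use the mirror images of this rule in the other quadrants. All these heights lie in $[0,K]$.

To verify Eq. (A.1), it suffices to show that

$$3d_0+d_1+d_2-2\sqrt{2(d_0+d_1)(d_0+d_2)}\le K\quad\text{on }[0,K]^3 .$$

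The left-hand side is convex, so its maximum is attained at a vertex of the cube. In units of $K$, its values at the vertices are $0$, $1$, $2-2\sqrt2$, $3-2\sqrt2$ and $5-4\sqrt2$. None exceeds one.

In the bands $|i-k/2|\le k/4$ and $|j-k/2|\le k/4$, the recursion starts from heights of at least $K/4$. It therefore gives $d=K$ at the first step and at all later steps. In particular, the four quadrants agree on their common plaquettes, and we have a flow on all of $D$.

It remains to exhibit the strict set $\mathcal C$. By (a), some row and some column within distance $k/8$ of the center have nonzero boundary intensities at both ends. Their nodes are strict for the following reasons.

- On a ring $\ell\le\ell_*$, we have $J_{i-1}=J_i=\sigma_\ell$ and $0<I_i\le\sigma_\ell/3$.
- On the next ring, two heights equal $K$ and two lie in $[K/4,K]$. The intensities along the ring exceed $K$, while the transverse ones differ by at most $3K/2$.
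- Further inside, all four intensities equal $2K$.

The last case also covers all nodes within distance $k/8$ of the center. This block, together with the row and the column, forms $\mathcal C$.
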